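\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{^{\mathsf T}}

\title{A Matrix and Its Transpose: Short Proof of the $k^{o(1)}$-Lower Bound
for Approximating the Parameterized $k$-Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameterized $k$-Clique problem asks whether an $n$-vertex graph contains $k$ pairwise adjacent vertices. Chen, Feng, Laekhanukit and Liu [SOSA'25] reduced it to $(q^k,q^{k-1})$-Gap Clique in time polynomial in $n+q^k$, for every prime power $q$. It follows that $k$-Clique has no $\FPT$-approximation with ratio $k^{o(1)}$ unless $\FPT=\Wone$.

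We give a shorter proof of their theorem, with the same gap and the same time bound. A candidate clique is written as a $k\times k$ matrix $M$, and a node of the new graph claims the values of $Mr$ and $M\T r$ for one vector $r\in\F_q^k$. The soundness proof consists of one matrix inversion and the pigeonhole principle. It needs no Sidon sets, no decoding in Hamming balls and no packing argument. The transpose takes the place of the polynomial interpolation in a recent reduction of Chen, Laekhanukit and Zheng.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{$k$-Clique} consists of an $n$-vertex graph $G$ and an integer $k\ge1$, and the question is whether $G$ contains $k$ pairwise adjacent vertices. With $k$ as the parameter, the problem is $\Wone$-complete~\cite{DF95}. So it cannot be solved in time $t(k)\poly(n)$ for any computable $t$, unless $\FPT=\Wone$. For a long time it was unknown whether this assumption also rules out finding a clique of size, say, $k/2$ in a graph that has one of size $k$.

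Lin~\cite{Lin21} settled this question for every constant ratio, using Hadamard codes and linearity testing. Karthik~C.S.\ and Khot~\cite{KK22} extended the result to every ratio $k^{o(1)}$. Lin, Ren, Sun and Wang~\cite{LRSW22} obtained that ratio under the Exponential Time Hypothesis (ETH). Chen, Feng, Laekhanukit and Liu~\cite{CFLL25} then found a direct self-reduction. Given $G$, $k$ and any prime power $q$, it builds in time $\poly(n+q^k)$ a graph whose clique number is $q^k$ if $G$ has a $k$-clique, and at most $q^{k-1}$ otherwise.

Their proof labels the vertices of $G$ by vectors of which any eight are linearly independent. The nodes of the new graph have indices in $\F_q^k$, and two nodes are tested when their indices are within Hamming distance four. Around each node of a clique, they decode vertices of $G$ from a ball of radius two, and a case analysis shows that these vertices are pairwise adjacent. In a No-instance each ball therefore misses a direction, and a packing argument turns the missing directions into the bound $q^{k-1}$. A lighter version, with balls of radius one, gives the weaker bound $kq^{k-1}$.

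In this paper we prove the full theorem (Theorem~\ref{thm:gap}) without this local analysis. A node with index $r$ claims to know $Mr$ and $M\T r$, where the columns of $M$ name the vertices of a $k$-clique. Every two nodes check their claims against the identity
\begin{equation}\label{eq:identity}
    r'\cdot(Mr)=(M\T r')\cdot r .
\end{equation}
Any set of more than $q^{k-1}$ indices contains a basis, and the nodes of a basis force all nodes of the clique to use the same $M$. Such a set also contains two points on a line in every direction, and these pairs verify all vertices and edges named by $M$. The whole proof is in Sections~\ref{sec:labels} and~\ref{sec:reduction}.

\paragraph{Earlier work used here.}
Indexing linear combinations by $r\in\F_q^k$ goes back to~\cite{Lin21}, and testing vertices and edges directly on the difference of two nodes is from~\cite{CFLL25}. Our constraints on columns and on sums of two columns have the form of the vector 2CSP of~\cite{LRSW23}.

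The closest argument is that of Chen, Laekhanukit and Zheng~\cite{CLZ26}, who prove $\Wone$-hardness for the larger ratio $k^{1-\varepsilon}$. They already force one global solution by storing extra data in each node and cross-checking it on every edge, and they then find decoding pairs by the pigeonhole principle. The note~\cite{Lae26} follows the same plan under a stronger hypothesis. Both works encode vertices by polynomials, give each index its own evaluation point, and interpolate. Neither reduction has the parameters of Theorem~\ref{thm:gap}. In~\cite{CLZ26} the indices come from a code built from Frobenius automorphisms, and their number is at least doubly exponential in $k$. Even with only $q^k$ indices, distinct evaluation points would make the $k$ stored evaluations range over at least $q^{k^2}$ values, which exceeds the time bound.

What we add is that the index $r$ can serve as its own evaluation point. The extra data is then just $M\T r$, the polynomials disappear, and one threshold $q^{k-1}$ gives both consistency and decoding. The check~\eqref{eq:identity} itself is familiar from verifiable secret sharing~\cite{BGW88,CDM00}. Table~\ref{tab:comparison} compares the proofs.

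\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
Work & Gap & Decoding an edge & Soundness\\
\hline
\cite{CFLL25} & $q^k$ vs $kq^{k-1}$ & $4$-term independent sets & balls of radius 1, double counting\\
\cite{CFLL25} & $q^k$ vs $q^{k-1}$ & $8$-term independent sets & balls of radius 2, cases, packing\\
\cite{CLZ26} & $K$ vs $K^{\varepsilon}$ & Frobenius code & interpolation, pigeonhole, Galois orbits\\
This paper & $q^k$ vs $q^{k-1}$ & two linear equations & matrix inversion, pigeonhole
\end{tabular}
\caption{Ingredients of the gap-producing self-reductions of $k$-Clique.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, undirected and nonempty. We speak of the \emph{vertices} of the input graph $G$ and the \emph{nodes} of the output graph $H$. In \emph{$(k,k')$-Gap Clique} one has to distinguish graphs with a $k$-clique from graphs whose cliques all have size at most $k'$.

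We write $[k]=\{1,\dots,k\}$. Vectors are columns, $e_1,\dots,e_k$ are the unit vectors, and $x\cdot y=x\T y$. The field with $q$ elements is $\F_q$. Its extension $\F_{q^m}$ is an $m$-dimensional vector space over $\F_q$. It can be constructed, together with a basis, in time $\poly(q^m)$ by exhaustive search for irreducible polynomials.

Let $f:\mathbb N\to\mathbb N$ be computable. An \emph{$\FPT$-approximation of $k$-Clique with ratio $f$} is an algorithm that runs in time $t(k)\poly(n)$ for some computable $t$, and outputs a clique of size at least $k/f(k)$ whenever $G$ has a $k$-clique.

\section{Overview of the Proof}\label{sec:overview}

Write a candidate clique as the columns of a matrix $M$. This takes about $k\log n$ bits, too many for one node of $H$. A combination $Mr$ of the columns is only as long as one column. Two such combinations reveal column $i$ if their indices differ by a nonzero multiple of $e_i$. They reveal the sum of columns $i$ and $j$ if their indices differ by a nonzero multiple of $e_i+e_j$. Hence pairs of nodes can test vertices and edges.

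The difficulty is that different pairs might use different matrices. To prevent this, we cut each column into $k$ pieces, so that $M$ becomes a square matrix. A combination $M\T r$ of the rows is now as short as a combination of the columns, and a node can afford to hold both. By~\eqref{eq:identity}, the row combination of each node imposes one linear equation on the column combination of every other node. Any $k$ independent equations leave no freedom.

\section{Construction of the Vertex Labels}\label{sec:labels}

Fix an $n$-vertex graph $G$, an integer $k\ge1$ and a prime power $q$. Let $\ell\ge1$ be the least integer with $q^{k\ell}\ge n$, so that $q^{k\ell}\le q^kn$. Regard $V(G)$ as a subset of the field $\LL\coloneqq\F_{q^{k\ell}}$. Since $|\LL|\ge2^k>k$, we can choose distinct $\lambda_1,\dots,\lambda_k\in\LL$. The \emph{$i$-th label} of a vertex $v$ is
\[
    \varphi_i(v)\coloneqq(v,\lambda_iv)\in\LL^2 .
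\]
For $i\ne j$, we can solve for $u$ and $v$ given $u+v$ and $\lambda_iu+\lambda_jv$. Thus
\begin{equation}\label{eq:unique}
    \varphi_i(u)+\varphi_j(v)\ \text{ determines $u$ and $v$}\qquad\text{for fixed $i\ne j$.}
\end{equation}
Let $\F\coloneqq\F_{q^{2\ell}}$. Both $\LL^2$ and $\F^k$ have dimension $2k\ell$ over $\F_q$. We fix an $\F_q$-linear bijection between them, and from now on view the labels as vectors in $\F^k$. This preserves~\eqref{eq:unique}.

\section{Reduction from $k$-Clique to $(q^k,q^{k-1})$-Gap Clique}\label{sec:reduction}

\subsection{The reduction}

Call the vectors $e_i$ and $e_i+e_j$ ($i<j$) in $\F_q^k$ the \emph{test directions}. Each test direction $d$ has a set $S(d)\subseteq\F^k$ of allowed values:
\[
    S(e_i)\coloneqq\{\varphi_i(v)\mid v\in V(G)\},
    \qquad
    S(e_i+e_j)\coloneqq\{\varphi_i(u)+\varphi_j(v)\mid uv\in E(G)\}.
\]
The nodes of $H$ are the triples
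\begin{equation}\label{eq:nodes}
    (r,x,y)\in\F_q^k\times\F^k\times\F^k
    \qquad\text{with}\qquad r\cdot x=y\cdot r .
\end{equation}
We call $r$ the \emph{index} of the node. Two nodes $(r,x,y)$ and $(r',x',y')$ are adjacent if and only if $r\ne r'$ and both of the following hold.
\begin{enumerate}
    \item[(H1)] $r'\cdot x=y'\cdot r$ and $r\cdot x'=y\cdot r'$.
    \item[(H2)] If $r-r'=ad$ for a test direction $d$ and a nonzero $a\in\F_q$, then $a^{-1}(x-x')\in S(d)$.
\end{enumerate}
Both conditions are symmetric in the two nodes.

\begin{lemma}\label{lem:time}
Building $H$ takes time $\poly(n+q^k)$.
\end{lemma}

\begin{proof}
We have $|\F^k|=|\LL|^2\le q^{2k}n^2$, so $H$ has at most $q^{5k}n^4$ nodes. The fields and the at most $k^2$ sets $S(d)$ can be listed, and each node and pair of nodes checked, in time $\poly(n+q^k)$.
\end{proof}

\subsection{The completeness}

\begin{lemma}\label{lem:completeness}
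Every $k$-clique of $G$ gives a clique of size $q^k$ in $H$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ form a clique, and let $M\in\F^{k\times k}$ have the columns $\varphi_1(v_1),\dots,\varphi_k(v_k)$. Then $Md\in S(d)$ for every test direction $d$. Consider the $q^k$ triples
\[
    (r,\;Mr,\;M\T r),\qquad r\in\F_q^k .
\]
They satisfy~\eqref{eq:nodes} and (H1), because $r'\cdot(Mr)=(M\T r')\cdot r$ for all $r,r'$. They satisfy (H2), because $r-r'=ad$ gives $a^{-1}(Mr-Mr')=Md$.
\end{proof}

\subsection{The soundness}

\begin{lemma}\label{lem:soundness}
If $H$ has a clique $C$ with $|C|>q^{k-1}$, then $G$ has a $k$-clique.
\end{lemma}

\begin{proof}
The nodes of $C$ have distinct indices, and a proper subspace of $\F_q^k$ has at most $q^{k-1}$ elements. So $C$ contains nodes $(r_t,x_t,y_t)$, $t\in[k]$, whose indices form a basis. Let $R$ be the invertible matrix with rows $r_1\T,\dots,r_k\T$, and let $Y$ be the matrix with rows $y_1\T,\dots,y_k\T$. Every $(r,x,y)\in C$ satisfies $r_t\cdot x=y_t\cdot r$ for all $t\in[k]$. This is (H1), or~\eqref{eq:nodes} if the two nodes coincide. In matrix form it reads $Rx=Yr$. With $M\coloneqq R^{-1}Y$ we get
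\[
    x=Mr\qquad\text{for every }(r,x,y)\in C .
\]

Let $d$ be a test direction. The lines parallel to $d$ partition $\F_q^k$ into $q^{k-1}$ classes. By the pigeonhole principle, $C$ has two nodes $(r,x,y)$ and $(r',x',y')$ with $r-r'=ad$ for some nonzero $a\in\F_q$. By (H2),
\[
    Md=a^{-1}(x-x')\in S(d).
\]

Taking $d=e_i$ shows that $Me_i=\varphi_i(v_i)$ for some vertex $v_i$. Taking $d=e_i+e_j$ shows that $\varphi_i(v_i)+\varphi_j(v_j)=\varphi_i(u)+\varphi_j(v)$ for some edge $uv$. By~\eqref{eq:unique}, $v_i=u$ and $v_j=v$. Hence $v_1,\dots,v_k$ are pairwise adjacent, and in particular distinct.
\end{proof}

Lemmas~\ref{lem:time}--\ref{lem:soundness} together prove the main theorem of~\cite{CFLL25}.

\begin{theorem}\label{thm:gap}
Given a graph $G$, an integer $k\ge1$ and a prime power $q$, one can compute deterministically, in time polynomial in $|V(G)|+q^k$, a graph $H$ with the following properties.
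\begin{enumerate}
    \item[(R1)] $H$ contains a clique of size $q^k$ if $G$ contains a $k$-clique.
    \item[(R2)] All cliques of $H$ have size at most $q^{k-1}$ otherwise.
\end{enumerate}
\end{theorem}

\section{Approximation Lower Bounds}\label{sec:lowerbounds}

The two lower bounds of~\cite{CFLL25} follow, as they do there, by choosing $q$.

\begin{theorem}\label{thm:subpoly}
If $k$-Clique has an $\FPT$-approximation with ratio $f(k)=k^{o(1)}$, then $\FPT=\Wone$.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of $k$-Clique. We have $f(K)<K^{1/k}$ for all large $K$. So by trying $q=2,4,8,\dots$ we find a prime power $q$, depending only on $k$, with $f(q^k)<q$. Build $H$ by Theorem~\ref{thm:gap}, and run the approximation on $(H,q^k)$. If $G$ has a $k$-clique, then by (R1) the output is a clique of size at least $q^k/f(q^k)>q^{k-1}$. Otherwise, by (R2), no clique of that size exists. This decides $k$-Clique in $\FPT$ time, and $k$-Clique is $\Wone$-complete~\cite{DF95}.
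\end{proof}

The second bound was first proved under ETH in~\cite{LRSW22}. Refutations of ETH have since been announced (see the discussion in~\cite{CLZ26}), so we state it as an unconditional implication. Its conclusion contradicts ETH~\cite{CHKX06}, which gives the original form.

\begin{theorem}\label{thm:time}
If $k$-Clique can be approximated within a constant ratio in time $t(k)n^{o(\log k)}$ for a computable $t$, then it can be decided in time $t'(k)n^{o(k)}$ for a computable $t'$.
\end{theorem}

\begin{proof}
Fix a prime $q$ larger than the ratio. As above, running the approximation on $(H,q^k)$ decides whether $G$ has a $k$-clique. Since $\log q^k=O(k)$, the total time is
\[
    \poly(n+q^k)+t(q^k)\,\big(q^{5k}n^4\big)^{o(k)}\le t'(k)\,n^{o(k)}
\]
for a computable $t'$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

Storing $M\T r$ next to $Mr$ reduces the gap $q^k$ versus $q^{k-1}$ to two facts about $\F_q^k$: a hyperplane has $q^{k-1}$ points, and there are $q^{k-1}$ lines in each direction.

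The bound $q^{k-1}$ cannot be lowered for this graph. If $v_1,\dots,v_{k-1}$ form a clique, let $M$ have the columns $\varphi_1(v_1),\dots,\varphi_{k-1}(v_{k-1}),0$. Then the nodes $(r,Mr,M\T r)$ with $r\cdot e_k=0$ form a clique of size $q^{k-1}$. So our construction does not reach the ratio $k^{1-\varepsilon}$ of~\cite{CLZ26}. It would be interesting to know whether that ratio has an equally short proof in which the new parameter is only singly exponential in $k$.

\end{document}
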